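\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Fact,sibling=theorem]{fact}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\coR}{\overrightarrow{\mathcal{R}}}
\newcommand{\inprod}[1]{\langle #1\rangle}

\title{Inner Product in Symmetric Normed Spaces\\by Direct Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

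\begin{abstract}
Let $N$ be a symmetric norm on $\bbR^n$. Alice has a vector $v$ in the unit ball of $N$, Bob has a vector $w$ in the dual unit ball, and they want an additive approximation of $\inprod{v,w}$. We give short, self-contained proofs of the two theorems of Andoni, B{\l}asiok and Filtser on this problem, each with a stronger conclusion:
\begin{enumerate}
\item Additive error $\eps$ is achievable with $\Oh(\eps^{-2}\log n)$ bits, compared with $\tilde{\Oh}(\eps^{-6})\log n$ in their main theorem. The players sort their coordinates and sample positions in the sorted lists. The protocol has three messages, uses private coins, and does not depend on the norm.
\item If $\ell_\infty^k$ does not embed into $N$ with distortion $\eps^{-1}$, then Alice can replace $v$ by a random vector with at most $k^3$ non-zero coordinates, at the price of an error $\Oh(\eps)$. Their bound was $k^{\Oh(\log\log k)}\log^2 n$, and they conjectured $k^{\Oh(1)}$. The proof is an exchange argument, and it needs only invariance of $N$ under sign changes.
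\end{enumerate}
\end{abstract}

\section{Introduction}

Fix a norm $N$ on $\bbR^n$, with unit ball $B_N$ and dual norm $\|w\|_{N^*} := \max_{v\in B_N}\inprod{v,w}$. In the communication problem $\IP_N$, introduced by Andoni, B{\l}asiok and Filtser~\cite{ABF23}, Alice receives $v\in B_N$, Bob receives $w\in B_{N^*}$, and the task is to estimate $\inprod{v,w}\in[-1,1]$. Let $\cR_{\eps,\delta}(\IP_N)$ be the least worst-case cost of a private-coin protocol which, on every input, has additive error at most $\eps$ with probability at least $1-\delta$. Let $\coR_{\eps,\delta}(\IP_N)$ be the same quantity when the only message goes from Alice to Bob.

The basic example is $N=\ell_1$. There the term $v_iw_i$ is bounded by $|v_i|$, a number that Alice knows, and these bounds add up to at most $1$. Sampling $\Oh(\eps^{-2})$ terms in proportion to the bounds therefore solves the problem. We show that the same strategy works for every \emph{symmetric} norm, that is, every norm invariant under permutations and sign changes of the coordinates. One only has to find the right bounds on the terms.

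\paragraph{The protocol through an embedding.}
The main theorem of~\cite{ABF23} is that $\cR_{\eps,1/3}(\IP_N)\le\tilde{\Oh}(\eps^{-6})\log n$ for all symmetric $N$. Its proof starts from a theorem of Andoni, Nguyen, Nikolov, Razenshteyn and Waingarten~\cite{ANNRW17}, which embeds $N$ into an $\ell_\infty$-sum of $\ell_1$-sums of top-$k$ norms. The Hahn--Banach theorem transfers the problem to this space, and a duality argument reduces top-$k$ norms to $\ell_1$ and $\ell_\infty$. A composition lemma is then applied twice. Each of the three levels costs a factor of about $\eps^{-2}$.

\paragraph{Sparsification through weak moments.}
A second theorem of~\cite{ABF23}, which its authors regard as their most difficult, gives one-way protocols for symmetric norms that contain no good copy of $\ell_\infty^k$. Its proof samples from the level sets of $v$ and bounds a weak $L_q$ moment of the estimator by an induction over subsets of coordinates. It then passes to a strong moment and applies a type inequality. We know of no other earlier proof of either theorem.

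\subsection{Our results}

\paragraph{Communication complexity of $\IP_N$ for symmetric norms.}
We prove the main theorem of~\cite{ABF23} in the following sharper form.

\begin{restatable}{theorem}{twoway}
\label{thm:two-way}
Every symmetric norm $N$ on $\bbR^n$ satisfies $\cR_{\eps,1/3}(\IP_N)\le\Oh(\eps^{-2}\log n)$. Three messages suffice.
\end{restatable}

This is the bound that~\cite{ABF23} obtained in the special case $N=\ell_p$. The exponent of $\eps$ is optimal, because the Gap Hamming lower bound of Chakrabarti and Regev~\cite{CR12} gives $\cR_{\eps,1/3}(\IP_{\ell_2})\ge\Omega(\min(n,\eps^{-2}))$.

Here is the idea. Let $x_1\ge\dots\ge x_n$ and $y_1\ge\dots\ge y_n$ be the sorted absolute values of the coordinates of $v$ and $w$. Symmetry gives $\sum_j x_jy_j\le1$. Charge each coordinate to the first position at which it appears in either sorted list. Position $j$ receives at most two terms $v_iw_i$, each at most $x_jy_j$ in absolute value. So it is enough to sample $j$ with probability proportional to $x_jy_j$. Bob does not know $x$, but a coarse upper bound on $x$ serves as well. Since $x$ is monotone, Alice can send such a bound in $\Oh(\log n)$ bits.

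\paragraph{One-way communication and sparsification.}
The second result uses two notions from~\cite{ABF23}.

\begin{definition}
We write $\ell_\infty^k\hookrightarrow^{1/\eps}N$ if some linear map $A:\bbR^k\to\bbR^n$ satisfies $\eps\|c\|_\infty\le\|Ac\|_N\le\|c\|_\infty$ for all $c\in\bbR^k$.
\end{definition}

\begin{definition}
An \emph{$(\eps,\delta,D)$-sparsification} of $N$ assigns to each $v\in B_N$ a random vector $\phi(v)$, always with at most $D$ non-zero coordinates, so that $\Pr(|\inprod{\phi(v)-v,w}|>\eps)\le\delta$ for each fixed $w\in B_{N^*}$.
\end{definition}

For symmetric $N$ with $\ell_\infty^k\not\hookrightarrow^{1/\eps}N$, it is shown in~\cite{ABF23} that error $\Oh(\eps)$ is achievable with $D=k^{\Oh(\log\log k)}\log^2n$, and it is conjectured that $D=k^{\Oh(1)}$ is enough. We prove the conjecture for the larger class of \emph{unconditional} norms, those invariant under sign changes of the coordinates.

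\begin{restatable}{theorem}{sparsification}
\label{thm:sparsification}
Let $N$ be an unconditional norm on $\bbR^n$ with $\ell_\infty^k\not\hookrightarrow^{1/\eps}N$. Then $N$ has a $(9\eps,1/3,D)$-sparsification with $D=\min(\lceil k\eps^{-2}\rceil,k^3)$. Moreover, $\coR_{10\eps,1/3}(\IP_N)\le\Oh(k\eps^{-2}\log n)$.
\end{restatable}

This time Alice must bound the terms $|v_iw_i|$ without hearing from Bob. She picks $k-1$ dual vectors $w^1,\dots,w^{k-1}$ for which the numbers $g_i=\max_j|v_iw^j_i|$ have the largest possible sum. An exchange argument shows that, for every $w\in B_{N^*}$, the terms $|v_iw_i|$ exceed the bounds $g_i$ by at most $\eps$ in total. Unlike the explicit distribution of~\cite{ABF23}, this one is defined by a maximization, and we make no claim about the time needed to compute it.

\paragraph{Connections with earlier techniques.}
Importance sampling of coordinates is standard. It is used for inner products in~\cite{ABF23} and, for example, in~\cite{DFMSZ24}. Reading sorted lists in parallel, and bounding each unseen item by the current entries, is the idea of the threshold algorithm of Fagin, Lotem and Naor~\cite{FLN03}. Flattening a monotone sequence on geometrically growing blocks goes back at least to Birg\'e~\cite{Bir87}. Rounded profiles of sorted vectors are used for symmetric norms in~\cite{BBCKY17}, and also inside the proof of the embedding theorem of~\cite{ANNRW17}. Lemma~\ref{lem:profile} is a crude version of that rounding. Our contribution in Section~\ref{sec:two-way} is to combine these ideas into one bounded unbiased estimator, which replaces the embedding and all the machinery around it.

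In Section~\ref{sec:sparsification}, the first step (Lemma~\ref{lem:disjoint}) is an observation of~\cite{ABF23}, which we reprove. Lemma~\ref{lem:exchange} is a finite, quantitative relative of the control measure theorem of Bartle, Dunford and Schwartz~\cite{BDS55}. Obtaining a change of density from pointwise maxima is familiar from the factorization theorems of Nikishin~\cite{Nik70} and Pisier~\cite{Pis86}. None of the cited results is used in our proofs.

\section{Preliminaries and notation}

Throughout, $n\ge2$, $0<\eps<1$, and logarithms are in base $2$. We put $t_+:=\max(t,0)$. For $T\subseteq[n]$, the vector $v_T$ agrees with $v$ on $T$ and is zero elsewhere. Bob produces the output of our protocols. If Alice needs it too, they run the protocol with error $\eps/2$, and Bob truncates the result to $[-1,1]$ and sends it to accuracy $\eps/2$ in $\Oh(\log(2/\eps))$ bits.

\subsection{Symmetric and unconditional norms}

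As in~\cite{ABF23}, norms are normalized so that $\|e_i\|_N=1$ for each standard basis vector $e_i$. Nothing is lost, since multiplying $v_i$ and dividing $w_i$ by $\|e_i\|_N$ preserves inner products and supports.

\begin{fact}
\label{fact:basic}
Let $N$ be unconditional. If $|u_i|\le|v_i|$ for all $i$, then $\|u\|_N\le\|v\|_N$. Moreover, for $v\in B_N$, $w\in B_{N^*}$ and $T\subseteq[n]$,
\[
\|v\|_\infty\le1,\qquad\|w\|_\infty\le1,\qquad\sum_{i\in T}|v_iw_i|\le\|v_T\|_N\le1.
\]
\end{fact}
\begin{proof}
The vector $u$ lies in the box whose vertices are the sign changes of $v$, so the first claim follows from convexity. It gives $|v_i|=\|v_ie_i\|_N\le1$ and $\|v_T\|_N\le1$. Next, $|w_i|=|\inprod{e_i,w}|\le1$. Finally, the sum equals $\inprod{v',w}$ for a sign change $v'$ of $v_T$.
\end{proof}

\subsection{Probabilistic tools}

We use only the inequalities of Markov and Chebyshev, and the fact that the average $\bar X$ of $s$ independent copies of a random variable $X$ satisfies
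\begin{equation}
\label{eq:variance}
\bigl(\E|\bar X-\E X|\bigr)^2\le\Var\bar X\le\frac{\E X^2}{s}.
\end{equation}

\section{A sampling protocol for every symmetric norm}
\label{sec:two-way}

This section proves the main theorem, which we restate.

\twoway*

Alice and Bob privately choose permutations $\sigma$ and $\tau$ of $[n]$ such that
\[
x_j:=|v_{\sigma(j)}|\qquad\text{and}\qquad y_j:=|w_{\tau(j)}|
\]
are non-increasing in $j$. The vector $u$ given by $u_{\tau(j)}:=v_{\sigma(j)}$ is a permutation of $v$, so it lies in $B_N$. Fact~\ref{fact:basic}, applied to $u$ and $w$, gives
\begin{equation}
\label{eq:sorted}
x_1\le1,\qquad y_1\le1,\qquad\sum_jx_jy_j\le1.
\end{equation}
The norm plays no further role.

\subsection{Describing a sorted vector}

\begin{lemma}
\label{lem:profile}
With $2\lceil\log n\rceil+1$ bits, Alice can describe positive numbers $a_1,\dots,a_n$ such that
\[
x_j\le a_j\le2x_{\lceil j/2\rceil}+\frac1n\qquad\text{for all }j\in[n].
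\]
\end{lemma}
\begin{proof}
Let $L:=\lceil\log n\rceil$. For each integer $t\ge0$ with $2^t\le n$, let $h_t$ be the largest element of $\{0,\dots,L\}$ with $2^{-h_t}\ge x_{2^t}$. Put $a_j:=2^{-h_t}$ for $2^t\le j<2^{t+1}$. Then $a_j\ge x_{2^t}\ge x_j$. If $h_t=L$, then $a_j\le1/n$. Otherwise $a_j<2x_{2^t}\le2x_{\lceil j/2\rceil}$, because $\lceil j/2\rceil\le2^t$.

The sequence $h_t$ is non-decreasing. Alice writes $h_0,\,h_1-h_0,\,h_2-h_1,\dots$ in unary, ending each number with a zero. This takes at most $L$ ones and at most $L+1$ zeros.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two-way}}

Group the coordinates by the first position at which they appear in either list:
\[
C_j:=\{i\in[n]:\min(\sigma^{-1}(i),\tau^{-1}(i))=j\}.
\]
These sets partition $[n]$, and $C_j\subseteq\{\sigma(j),\tau(j)\}$. Every $i\in C_j$ has $|w_i|\le y_j$.

Alice first sends the numbers $a_j$ of Lemma~\ref{lem:profile}, and Bob computes $Z:=\sum_ja_jy_j$. By~\eqref{eq:sorted} and the inequality $y_j\le y_{\lceil j/2\rceil}$,
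\[
Z\le2\sum_jx_{\lceil j/2\rceil}\,y_{\lceil j/2\rceil}+\frac1n\sum_jy_j\le4+1=5.
\]
If $Z=0$, then $w=0$ and Bob answers $0$. Otherwise the players run the following trial, which costs $\Oh(\log n)$ bits.
\begin{enumerate}
\item Bob draws $j\in[n]$ with probability $a_jy_j/Z$, and sends $j$ and $\tau(j)$.
\item For each $i\in\{\sigma(j),\tau(j)\}$ with $\sigma^{-1}(i)\ge j$, Alice sends $i$ and a random sign $\xi_i\in\{\pm1\}$ with mean $v_i/a_j$. Such a sign exists because $|v_i|\le x_j\le a_j$.
\item Bob discards any received $i$ with $\tau^{-1}(i)<j$, which leaves exactly the set $C_j$. He computes
\[
X:=Z\sum_{i\in C_j}\xi_i\,\frac{w_i}{y_j}.
\]
\end{enumerate}
The sum has at most two terms, each in $[-1,1]$, so $|X|\le10$. Also
\[
\E X=\sum_{j:\,y_j>0}\frac{a_jy_j}{Z}\cdot Z\sum_{i\in C_j}\frac{v_i}{a_j}\cdot\frac{w_i}{y_j}
=\sum_{j:\,y_j>0}\ \sum_{i\in C_j}v_iw_i=\inprod{v,w},
\]
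where the last equality holds because $w$ vanishes on $C_j$ when $y_j=0$.

The players run $s:=\lceil300\eps^{-2}\rceil$ independent trials in parallel, and Bob outputs the average. By~\eqref{eq:variance} and Chebyshev's inequality, the error exceeds $\eps$ with probability at most $100/(s\eps^2)\le1/3$. There are three messages, of total length $\Oh(\eps^{-2}\log n)$. \qed

\section{Sparsification for unconditional norms}
\label{sec:sparsification}

We turn to the second theorem. The argument is independent of Section~\ref{sec:two-way}.

\sparsification*

In this section $N$ is unconditional. We say that $N$ has property $P(k,\eps)$ if, for every $v\in\bbR^n$ and all pairwise disjoint (possibly empty) sets $T_1,\dots,T_k\subseteq[n]$,
\[
\min_j\|v_{T_j}\|_N\le\eps\|v\|_N.
\]
Since $\eps<1$, this forces $k\ge2$.

\subsection{Proof of Theorem~\ref{thm:sparsification}}

The hypothesis of the theorem enters only through the next lemma.

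\begin{lemma}
\label{lem:disjoint}
If $\ell_\infty^k\not\hookrightarrow^{1/\eps}N$, then $N$ has property $P(k,\eps)$.
\end{lemma}
\begin{proof}
Otherwise there are $v$ with $\|v\|_N=1$ and disjoint sets $T_1,\dots,T_k$ with $\|v_{T_j}\|_N>\eps$ for all $j$. Put $Ac:=\sum_jc_jv_{T_j}$. Coordinatewise and in absolute value, $Ac$ is at least each $c_jv_{T_j}$ and at most $\|c\|_\infty v$. Fact~\ref{fact:basic} gives $\eps\|c\|_\infty\le\|Ac\|_N\le\|c\|_\infty$, a contradiction.
\end{proof}

The main step is the choice of Alice's distribution.

\begin{lemma}
\label{lem:exchange}
Let $N$ have property $P(k,\eps)$ and let $v\in B_N$. There is a probability distribution $\mu$ on $[n]$, with $\mu_i\ge1/(kn)$ for all $i$, such that
\[
\sum_i\bigl(|v_iw_i|-k\mu_i\bigr)_+\le\eps\qquad\text{for every }w\in B_{N^*}.
\]
\end{lemma}
\begin{proof}
By compactness, we can choose $w^1,\dots,w^{k-1}\in B_{N^*}$ to maximize
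\[
G:=\sum_ig_i,\qquad\text{where }g_i:=\max_{j<k}|v_iw^j_i|.
\]
Fact~\ref{fact:basic} gives $G\le k-1$.

Take any $w\in B_{N^*}$, and put $w^k:=w$ and $m_i:=\max_{j\le k}|v_iw_i^j|$. Partition $[n]$ into $T_1,\dots,T_k$ so that $m_i=|v_iw^j_i|$ for $i\in T_j$. By Fact~\ref{fact:basic} and $P(k,\eps)$, some $j$ satisfies
\[
\sum_{i\in T_j}m_i\le\|v_{T_j}\|_N\le\eps.
\]
Outside this $T_j$, the maximum $m_i$ is attained by one of the other $k-1$ vectors. Hence $\sum_{i\notin T_j}m_i\le G$, by the maximality of $G$. Adding the two bounds, we get
\[
\sum_i\bigl(|v_iw_i|-g_i\bigr)_+=\sum_i(m_i-g_i)\le(\eps+G)-G=\eps.
\]
Finally, define $\mu$ by $k\mu_i:=g_i+(k-G)/n$. Then $\sum_i\mu_i=1$ and $k\mu_i\ge g_i+1/n$.
\end{proof}

\begin{lemma}
\label{lem:sampling}
Let $N$ have property $P(k,\eps)$. For every integer $s\ge1$, it has a $(6\eps+3\sqrt{k/s},\,1/3,\,s)$-sparsification $\phi$ with $\|\phi(v)\|_\infty\le kn$.
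\end{lemma}
\begin{proof}
Draw $i_1,\dots,i_s$ independently from the distribution $\mu$ of Lemma~\ref{lem:exchange}, and put
\[
\phi(v):=\frac1s\sum_{t\le s}\frac{v_{i_t}}{\mu_{i_t}}\,e_{i_t}.
\]
This vector has at most $s$ non-zero coordinates, each at most $kn$ in absolute value.

Fix $w\in B_{N^*}$. Write $v_iw_i=b_i+r_i$, where $b_i$ is the point of $[-k\mu_i,k\mu_i]$ closest to $v_iw_i$. Then $\sum_i|b_i|\le1$ by Fact~\ref{fact:basic}, and $\sum_i|r_i|\le\eps$ by Lemma~\ref{lem:exchange}. Let $\bar b$ and $\bar r$ be the averages over $t$ of $b_{i_t}/\mu_{i_t}$ and $r_{i_t}/\mu_{i_t}$. We have
\[
\inprod{\phi(v)-v,w}=(\bar b-\E\bar b)+(\bar r-\E\bar r).
\]
Since $\sum_ib_i^2/\mu_i\le k\sum_i|b_i|\le k$, inequality~\eqref{eq:variance} gives $\E|\bar b-\E\bar b|\le\sqrt{k/s}$. Also $\E|\bar r-\E\bar r|\le2\E|\bar r|\le2\sum_i|r_i|\le2\eps$. The expected absolute error is thus at most $2\eps+\sqrt{k/s}$, and Markov's inequality completes the proof.
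\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparsification}]
If $n<k$, take $\phi(v):=v$. Suppose that $n\ge k$. Lemmas~\ref{lem:disjoint} and~\ref{lem:sampling}, with $s:=\lceil k\eps^{-2}\rceil$, give a $(9\eps,1/3,s)$-sparsification. Property $P(k,\eps)$, applied to $e_1+\dots+e_k$ and the sets $T_j=\{j\}$, gives $1\le\eps k$. Therefore $s\le k^3$.

For the one-way protocol, Alice sends the positions of the non-zero coordinates of $\phi(v)$, together with their values rounded to multiples of $\eps/n$. Since $\|w\|_\infty\le1$, rounding adds at most $\eps$ to the error. If $n\ge k$, then $\eps^{-1}\le k\le n$ and $\|\phi(v)\|_\infty\le n^2$, so the cost is $\Oh(s\log n)$. If $n<k$, the cost is $\Oh(n\log(n/\eps))$. Both are $\Oh(k\eps^{-2}\log n)$.
\end{proof}

\subsection{Arbitrary accuracy}

The sparsification theorem of~\cite{ABF23} also has a form with error exactly $\eps$, expressed through $p:=\log k/\log\eps^{-1}$. Its proof uses $(Cp/\eps)^{2p}(k\log n)^2$ samples, for an absolute constant $C$. That form follows from the same lemmas.

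\begin{corollary}
Under the hypothesis of Theorem~\ref{thm:sparsification}, for every $0<\eta\le1$ the norm $N$ has an $(\eta,1/3,\lceil k(9/\eta)^{p+2}\rceil)$-sparsification.
\end{corollary}
\begin{proof}
Property $P(k,\eps)$ implies $P(k^t,\eps^t)$ for all integers $t\ge1$. Indeed, split the $k^t$ sets into $k$ groups of equal size. The union $U$ of some group has $\|v_U\|_N\le\eps\|v\|_N$, and induction applies to $v_U$ and the sets of that group.

Take the least $t$ with $\eps^t\le\eta/9$. Then $k^t=k\eps^{-p(t-1)}\le k(9/\eta)^p$. Apply Lemma~\ref{lem:sampling} with $P(k^t,\eps^t)$ and $s:=\lceil k(9/\eta)^{p+2}\rceil$. The error is at most $6\eta/9+3\eta/9=\eta$.
\end{proof}

In the non-trivial case $n\ge k$ we saw that $\eps k\ge1$, that is, $p\ge1$. At $\eta=\eps$ the sparsity is then at most $\lceil(27/\eps)^{2p}k^2\rceil$, which is the bound of~\cite{ABF23} without the factors $p^{2p}$ and $\log^2n$.

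\end{document}
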